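# Volatility of River Flux Fluctuations That No Linear Catchment Can Produce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seasonal and power-law correlated volatility are commonly read as signs that river flux is nonlinear, because they disappear under phase randomization. We replace this comparison by one with the whole class of linear catchments, allowing any number of seasonal, non-Gaussian inputs and arbitrary response functions. We construct a volatility index that (i) is at most 1 for every linear catchment and every window length, with the constant 1 optimal, and (ii) diverges as a power of the window length when a long-range correlated soil state multiplies the rainfall. We also prove a rigidity theorem: a response correlated with such a Gaussian state can be approximated by linear series only if the state enters additively or through a shifted square. For multiplicative volatility driven by fractionally integrated noise, this gives a necessary and sufficient condition. The seasonal peak and the volatility exponent alone cannot decide the question.

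---

Rain reaches a catchment in irregular bursts whose statistics change with the season. Even a catchment that simply added up its responses to these bursts would have a skewed, intermittent and seasonal flux. Real soil does more, since its wetness controls how much of each burst becomes runoff. A measure of nonlinearity based on the flux alone has to separate such interactions from the irregularity of the forcing.

Following Ashkenazy *et al.* [1], Livina *et al.* [2] examined the volatility $|\Delta F_i|=|F_{i+1}-F_i|$ of the daily flux of 30 rivers. They found a seasonal peak and, at scales below one year, a $1/f^\beta$ spectrum with $\beta=0.49\pm0.11$. Both features were largely absent from phase-randomized surrogates [3], and they proposed both as measures of nonlinearity. Analytic reference values for volatility correlations were derived later, for stationary Gaussian series [4,5]. However, seasonal modulation [6] and non-Gaussian rainfall [7] can each mislead a surrogate test. Bispectral criteria [8] allow non-Gaussian forcing but assume a single stationary input. Moreover, Bickel and Bühlmann [9] showed that limits of linear series form an unexpectedly large class, so a nonlinear equation need not generate a series that differs appreciably from a linear one.

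We call a series *linear* if
$$F_i=m_i+\sum_{r}\sum_{j}h_r(i-j)\,\varepsilon_{r,j}.\tag{1}$$
Here $r$ labels finitely many inputs, the responses $h_r$ are square summable, and the $\varepsilon_{r,j}$ are independent and centered with finite variance. The mean $m_i$ and the law of $\varepsilon_{r,j}$ have period $T$, one year. For example, the scheme $(1+A\eta_i)s_i$ used in [2] to explain periodic volatility is linear in this sense. We call a series *imitable* if its finite-dimensional distributions are limits of those of a sequence of linear series. Nothing is assumed to be uniform along the sequence, and its moments need not converge. A series that is not imitable is *essentially nonlinear*.

Here we derive a volatility inequality for the whole class (1) (Theorem 1) and show that soil-modulated runoff violates it by a diverging factor (Theorem 2). We then ask which long-range correlated responses are essentially nonlinear (Theorems 3 and 4). All results are analytical and concern the law of the series.

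We begin with the index. Let $X_i=F_i-\mathbb EF_i$. For a window of $n$ days define the mean flux anomaly and the mean squared volatility,
$$M=\frac1n\sum_{i=1}^nX_i,\qquad V=\frac1n\sum_{i=1}^n(\Delta X_i)^2 .$$
Let $\sigma^2=\operatorname{Var}M>0$ and $Z=M/\sigma$. Let $R=V-\mathbb EV-\lambda_nM$ be the residual of the linear regression of $V$ on $M$. Then $\mathbb E[RZ^2]$ measures the curvature of the relation between volatility and flux.

Let $v$ be the annual mean of $\mathbb E(\Delta X_i)^2$, and let $S(f)$ be the spectral density of the annually averaged autocovariance of $X$. Put
$$G=\frac1n\sum_{i=1}^n\big(\mathbb E[Z\Delta X_i]\big)^2,\qquad W(f)=S(f)\frac{\sin^2\pi nf}{n^2\sin^2\pi f},\qquad B=\frac{K^2}{\sigma^4}\Big(\int_{-1/2}^{1/2}W^{2/3}df\Big)^3 .$$
The constant $K$ bounds the seasonality allowed in (1): the variance of each input is never more than $K$ times its annual mean. The choice $K=T$ imposes no restriction. With $\kappa_p$ denoting the $p$th cumulant, the index is
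$$I_n=\frac{\big|\mathbb E[RZ^2]-2G\big|}{\sqrt{\mathbb ER^2\,\big(\kappa_4(Z)-\kappa_3(Z)^2+2B\big)_+}+2Kv/n}.\tag{2}$$

**Theorem 1.** *Every linear series whose inputs have finite fourth moments and seasonality at most $K$ satisfies $I_n\le1$ for all $n$. The constant 1 cannot be lowered.*

Thus a linear catchment can bend the volatility–flux relation appreciably only if its window means are far from Gaussian.

*Proof.* Let $\xi_\alpha$, $\alpha=(r,j)$, be the standardized inputs, and write $Z=\sum z_\alpha\xi_\alpha$ and $V=\sum q_{\alpha\alpha'}\xi_\alpha\xi_{\alpha'}$. Then
$$\sum z_\alpha^2=1,\qquad G=\sum q_{\alpha\alpha'}z_\alpha z_{\alpha'}.$$
Put $H=Z^2-1-\kappa_3(Z)Z$. Since $R$ is orthogonal to $1$ and $Z$, we have $\mathbb E[RZ^2]=\mathbb E[RH]$. Also $\mathbb EH^2=\kappa_4(Z)-\kappa_3(Z)^2+2$.

Following Hoeffding [10], split $R=R_1+R_2$ and $H=H_1+H_2$. The first parts collect the terms involving one input, and the second parts collect the products of two distinct inputs. Terms of the first kind are orthogonal to terms of the second. Since $\mathbb EH_2^2=2-2\sum z_\alpha^4$, we get
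$$\mathbb EH_1^2=\kappa_4(Z)-\kappa_3(Z)^2+2\sum z_\alpha^4,\qquad \mathbb E[R_2H_2]=2G-2\sum q_{\alpha\alpha}z_\alpha^2 .$$
The Cauchy–Schwarz inequality for $\mathbb E[R_1H_1]$ gives
$$\big|\mathbb E[RZ^2]-2G\big|\le\sqrt{\mathbb ER^2\,\mathbb EH_1^2}+2\sup_\alpha q_{\alpha\alpha}.$$

It remains to bound the two quantities that depend on the unknown responses. If $\bar\sigma_r^2$ is the annual mean variance of input $r$, then
$$0\le q_{\alpha\alpha}\le\frac Kn\bar\sigma_r^2\sum_k(\Delta h_r(k))^2\le\frac{Kv}n .$$
Let $W_r$ be the contribution of input $r$ to $W$. It is the squared modulus of the Fourier transform of the sequence $j\mapsto\bar\sigma_rn^{-1}\sum_{i=1}^nh_r(i-j)$. Apply the Hausdorff–Young inequality $\|b\|_{\ell^4}\le\|\hat b\|_{4/3}$, and then the reverse Minkowski inequality for the exponent $2/3$:
$$\sigma^4\sum z_\alpha^4\le K^2\sum_r\|W_r\|_{2/3}^2\le K^2\Big(\sum_r\|W_r\|_{2/3}\Big)^2\le K^2\|W\|_{2/3}^2=\sigma^4B .$$
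Hence $I_n\le1$.

For sharpness take $T=K=1$ and independent $F_i$, equal to $0$, $1$, $2$ with probabilities $1-2p$, $p$, $p$. Let $p\to0$ at fixed $n$. Then $\mathbb ER^2\asymp p$ and $\mathbb EH^2\asymp1/p$, while $G$ and $v$ are $O(p)$ and $B$ is constant. So $I_n$ has the same limit as $|\operatorname{Corr}(R,H)|$, and only windows containing a single event contribute to this limit. For all but two of the $n+1$ possible days of that event, $V=2nM^2$ to leading order. The limiting correlation therefore tends to 1 as $n\to\infty$. ∎

The index involves moments of order at most four, which can be estimated by averaging over years. By concavity, smoothing $W$ with a probability kernel can only increase $B$, so the bound also holds with a smoothed spectrum.

Next we consider a catchment with a slowly varying soil state. Let $\omega_i$ be a stationary standard Gaussian series whose spectral density is bounded below by a positive constant and whose correlations satisfy
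$$c(l)=c_0\,l^{-\gamma}\big(1+O(1/l)\big),\qquad c_0>0,\quad\gamma=1-\beta\in(0,1).$$
An example is fractionally integrated noise, with spectrum proportional to $|\sin\pi f|^{-\beta}$. Runoff and flux are
$$Y_i=\Phi_i(\omega_i,\eta_i),\qquad F_i=\sum_{k=0}^Lh(k)Y_{i-k},\quad h\ne0.\tag{3}$$
The weather variables $\eta_i$ are independent of each other and of $\omega$. Their laws and the measurable functions $\Phi_i$ have period $T$, and $Y_i$ has moments of all orders. This class includes long-memory stochastic volatility [11]. A superscript $\theta$ means that $\omega$ is replaced by $\omega+\theta$, so the soil is uniformly wetter. Let $m(\theta)$ and $v(\theta)$ be the annual means of $\mathbb EF_i^\theta$ and $\operatorname{Var}\Delta F_i^\theta$.

**Theorem 2.** *Suppose that $m'\neq0$ and $v''m'\ne v'm''$ at $\theta=0$. For every fixed $K$ there is $C>0$ such that, for all large multiples $n$ of $T$,*
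$$I_n\ge C\,n^{\min(\beta,1-\beta)/2}\quad(\beta\ne\tfrac12),\qquad I_n\ge C\,\frac{n^{1/4}}{\sqrt{\log n}}\quad(\beta=\tfrac12).$$

For example, take $Y_i=e^{b\omega_i}\eta_i$ with $b\ne0$, nondegenerate rainfall $\eta_i\ge0$, and $h\ge0$. Then $m\propto e^{b\theta}$ and $v\propto e^{2b\theta}$, so the hypotheses hold.

Higher cumulants give a much more general statement. Its only additional assumption is that some power of the runoff is correlated with the soil state:
$$\operatorname{Cov}(Y_i^p,\omega_i)\ne0\quad\text{for some }i\text{ and }p.\tag{4}$$
This holds whenever some conditional moment of $Y_i$ is a nonconstant monotone function of $\omega_i$.

**Theorem 3.** *Assume (4). The flux (3) is essentially nonlinear unless one of the following holds for all $i$ and almost all $x$.*

*(a) The conditional mean of $Y_i$ given $\omega_i=x$ is affine in $x$, and all higher conditional cumulants are independent of $x$.*

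*(b) For a single number $x_0$, every conditional cumulant of $Y_i$ given $\omega_i=x$ is affine in $(x-x_0)^2$.*

Both theorems rest on the behavior of cumulants at large separations. Let $P$ be a polynomial without constant term in finitely many variables $y_i$. Define $k_P(\theta)=\langle P\rangle_\theta$ by replacing each monomial $y_{i_1}\cdots y_{i_d}$ with the joint cumulant of $Y^\theta_{i_1},\dots,Y^\theta_{i_d}$. Write $\langle P\rangle=\langle P\rangle_0$. Moving the shift $\theta$ into the Gaussian density shows that $k_P$ is an entire function.

Let $\tau$ denote translation by one year, and put $\bar P=\sum_kw_k\tau^kP$. The weights are either uniform on $\{0,\dots,N-1\}$, or triangular, meaning the uniform weights convolved with themselves. In both cases $w_k\le1/N$. Tree expansions for functions of Gaussian fields are a familiar tool [12], and we need the following version.

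**Lemma 1.** *For $p\ge2$,*
$$[P_1,\dots,P_p]:=\lim_{N\to\infty}N^{(p-1)\gamma}\langle\bar P_1\cdots\bar P_p\rangle=\sum_{\mathcal T}J_{\mathcal T}\prod_{\nu=1}^pk_{P_\nu}^{(d_\nu)}(0).\tag{5}$$
*The sum runs over trees on $\{1,\dots,p\}$, $d_\nu$ is the degree of vertex $\nu$, and the constants $J_{\mathcal T}>0$ do not depend on the polynomials. Also, for every $\theta$,*
$$\lim_{l\to\infty}\frac{\langle P\cdot\tau^lQ\rangle_\theta}{c(lT)}=k_P'(\theta)\,k_Q'(\theta).\tag{6}$$

*Proof.* It suffices to treat monomials. Put $\mathcal C=\langle\prod_\nu\tau^{k_\nu}P_\nu\rangle$. Group the factors into clusters by linking $\mu$ and $\nu$ when $|k_\mu-k_\nu|\le L_0$. Up to translation the clusters have finitely many shapes. For a pair $e$ of clusters, let $C_e$ be the matrix of covariances between their $\omega$'s.

Choose $L_0$ large. By the lower bound on the spectrum, the full covariance matrix then stays uniformly positive definite when the $C_e$ are multiplied by arbitrary factors in $[0,1]$. Moments are integrals against the Gaussian density, so on this range $\mathcal C$ is a smooth function of the $C_e$ with bounded derivatives.

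For a graph $\Gamma$ on the clusters, let $D_\Gamma$ be the mixed difference of $\mathcal C$ obtained by switching each $C_e$, $e\in\Gamma$, on and off, with all other $C_e$ off. Then
$$\mathcal C=\sum_\Gamma D_\Gamma,\qquad|D_\Gamma|\le C\prod_{e\in\Gamma}\|C_e\|.$$
Joint cumulants of independent groups vanish, so $D_\Gamma=0$ unless $\Gamma$ is connected. Consequently, for all $k_1,\dots,k_p$,
$$|\mathcal C|\le C\sum_{\mathcal T}\prod_{\mu\nu\in\mathcal T}(1+|k_\mu-k_\nu|)^{-\gamma}.\tag{7}$$

Now let $k_\nu=\lfloor Ns_\nu\rfloor$ with distinct $s_\nu$. For large $N$ each factor is its own cluster, and graphs other than trees contribute $O(N^{-p\gamma})$. Every entry of $C_{\mu\nu}$ is asymptotic to $c_0(NT|s_\mu-s_\nu|)^{-\gamma}$. To leading order, a tree thus contributes the product of these numbers times a mixed derivative of $\mathcal C$ at zero, taken in the directions of the all-ones matrices.

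To compute that derivative, give each cluster its own shift $\theta_\nu$, and let $\mathcal L$ be the formal cumulant generating series of all the $Y$'s involved. Differentiating a Gaussian density in an off-diagonal covariance is the same as differentiating it in the two corresponding means. The derivative of $\mathcal L$ along the edge $\mu\nu$ is therefore
$$\partial_\mu\partial_\nu\mathcal L+\partial_\mu\mathcal L\,\partial_\nu\mathcal L,\qquad\partial_\nu=\partial/\partial\theta_\nu .$$
If $\mu$ is a leaf and its edge is off, then $\mathcal L=\mathcal L_\mu+\mathcal L_{\rm rest}$, and this expression equals $\partial_\mu\mathcal L_\mu\,\partial_\nu\mathcal L_{\rm rest}$. Removing leaves one at a time gives $\prod_\nu\partial_\nu^{d_\nu}\mathcal L_\nu$. The cumulant we want is read off from this product as $\prod_\nu k_{P_\nu}^{(d_\nu)}$.

The case $p=2$, applied to $Y^\theta$, gives (6). For (5), write the sum over the $k_\nu$ as an integral over the $s_\nu$. By (7), the rescaled integrand is dominated by a multiple of $\sum_{\mathcal T}\prod_{\mu\nu\in\mathcal T}|s_\mu-s_\nu|^{-\gamma}$, which is integrable on bounded sets since $\gamma<1$. Dominated convergence gives (5). The constant $J_{\mathcal T}$ is the integral of $\prod_{\mu\nu\in\mathcal T}c_0(T|s_\mu-s_\nu|)^{-\gamma}$ against the limiting weight densities. ∎

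*Proof of Theorem 2.* Let $n=NT$ and use uniform weights. Put
$$Q=\frac1T\sum_{i=1}^T(h*y)_i,\qquad P=\frac1T\sum_{i=1}^T\big(\Delta(h*y)_i\big)^2,$$
so that $k_Q=m$ and $k_P=v$. Expressing moments through cumulants gives
$$\sigma^2=\langle\bar Q^2\rangle,\qquad\lambda_n=\frac{\langle\bar P\bar Q\rangle}{\sigma^2},\qquad\mathbb E[RZ^2]-2G=\frac{\langle(\bar P-\lambda_n\bar Q)\bar Q^2\rangle}{\sigma^2}.$$
By (5), $\sigma^2\asymp n^{-\gamma}$, $\kappa_4(Z)=O(n^{-\gamma})$, and $\lambda_n\to\lambda=v'(0)/m'(0)$. In $[P-\lambda Q,Q,Q]$ the trees in which the first vertex is a leaf contribute zero. The remaining tree contributes a positive multiple of $(v''-\lambda m'')m'^2\neq0$. So the numerator of (2) is of exact order $n^{-\gamma}$.

Next, $\mathbb ER^2\le\operatorname{Var}(V-\lambda M)$, and $V-\lambda M$ is the average of $N$ annual translates of
$$U=\frac1T\sum_{i=1}^T\big[(\Delta X_i)^2-\lambda X_i\big].$$
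Let $u_i$ be the derivative of $\mathbb EU$ with respect to the mean of $\omega_i$, with the centering constants held fixed. Finitely many $u_i$ are nonzero, and $\sum u_i=v'(0)-\lambda m'(0)=0$. Taylor expansion in the cross-covariances, as in Lemma 1, gives
$$\operatorname{Cov}(U,\tau^lU)=\sum_{i,j}u_iu_j\,c(lT+j-i)+O(l^{-2\gamma})=O(l^{-1-\gamma})+O(l^{-2\gamma}).$$
Hence $\mathbb ER^2=O(n^{-\min(2\gamma,1)})$, with an extra factor $\log n$ when $\gamma=1/2$.

Finally we bound $B$. Expand $\mathbb E[Y_i\mid\omega_i]$ in Hermite polynomials. The annually averaged autocovariance of $Y$ is then a white term plus a convergent sum of the powers $c(l)^k$, $k\ge1$, each multiplied by a periodic positive definite function. So it has a spectral density and is $O(l^{-\gamma})$, and the same holds for $F$. Integration against the Fejér kernel gives $\int_{|f|\le\epsilon}S\,df=O(\epsilon^\gamma)$.

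By Hölder's inequality, the range $|f|\le1/n$ contributes $O(n^{-(1+2\gamma)/3})$ to $\int W^{2/3}df$. A range $\epsilon\le|f|\le2\epsilon$ contributes $O(n^{-4/3}\epsilon^{2\gamma/3-1})$. Summing over $\epsilon=2^j/n$ gives $(\int W^{2/3}df)^3=O(n^{-1-2\gamma})$, so $B=O(1/n)$.

The denominator of (2) is therefore $O(n^{-\min(\gamma,1/2)-\gamma/2})$, with an extra factor $\sqrt{\log n}$ when $\gamma=1/2$. This proves the theorem. ∎

For Theorem 3 we need an inequality that survives passage to arbitrary limits of linear series. Cumulants of order above two of an infinitely divisible law are moments of a positive measure, so they obey the Cauchy–Schwarz inequality. The next lemma shows that an imitable series behaves in the same way at large scales.

**Lemma 2.** *Use triangular weights. If $Y$ is imitable, then for all $P$, $Q$ and $q\ge1$,*
$$[P,\underbrace{Q,\dots,Q}_{q}]^2\le[P,P]\,[\underbrace{Q,\dots,Q}_{2q}].\tag{8}$$

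*Proof.* Fix $N$ and a finite window containing all the indices involved, and let $\|\cdot\|$ be the maximum norm on this window. We may assume that the approximating linear series have finitely supported responses, and we recenter their inputs at their medians. On the window, an approximant is a finite sum $\Sigma=\text{const}+\sum_\alpha\varepsilon_\alpha h_\alpha$, where $h_\alpha=h_r(\cdot-j)$. We suppress the index of the approximating sequence. All estimates below refer to the upper limit along that sequence, taken before $N\to\infty$.

*(i) Truncation makes the moments converge.* Let $\Sigma'$ be an independent copy of $\Sigma$. Symmetrization about the medians and Lévy's inequality [13] give
$$\mathbb P\big(\max_\alpha\|\varepsilon_\alpha h_\alpha\|>\rho\big)\le4\,\mathbb P(\|\Sigma-\Sigma'\|>\rho).$$
Replace $\varepsilon_\alpha$ by $\tilde\varepsilon_\alpha=\varepsilon_\alpha\mathbf 1\{\|\varepsilon_\alpha h_\alpha\|\le\rho\}$. Let $\rho\to\infty$ along the sequence so slowly that every moment of $\min(\|\Sigma-\Sigma'\|,\rho)$ stays bounded. This is possible because $Y$ has all moments. The truncated sum $\tilde\Sigma$ then still converges in law to $Y$, and $\max_\alpha\|\tilde\varepsilon_\alpha h_\alpha\|$ has bounded moments.

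The Hoffmann-Jørgensen inequality [13] states that independent symmetric vectors $U_\alpha$ satisfy
$$\mathbb E\Big\|\sum U_\alpha\Big\|^p\le C_p\big(\mathbb E\max\|U_\alpha\|^p+s^p\big)\quad\text{whenever}\quad\mathbb P\Big(\Big\|\sum U_\alpha\Big\|>s\Big)\le\frac1{8\cdot3^p}.$$
Hence $\tilde\Sigma-\tilde\Sigma'$ has bounded moments, and by tightness so does $\tilde\Sigma$. All joint cumulants of $\tilde\Sigma$ therefore converge to those of $Y$.

Write the centered truncated terms as $\xi_\alpha a_\alpha$, with $\xi_\alpha$ standardized and $a_\alpha$ a deterministic vector. For a homogeneous polynomial $\Pi$ of degree $d\ge2$ we have shown that
$$\langle\Pi\rangle=\lim\sum_\alpha\kappa_d(\xi_\alpha)\,\Pi(a_\alpha).\tag{9}$$

*(ii) No single input dominates a long window.* Let $\ell$ be a coordinate or an average of coordinates. We claim that, uniformly in $\alpha$,
$$\sum_k(\tau^k\ell)(a_\alpha)^2\le2\operatorname{Var}\ell(Y),\tag{10}$$
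where the sum runs over the translates inside the window.

For $\alpha=(r,j)$, the $k$th term is at most $\mathbb E[\zeta^2\mathbf 1\{|\zeta|\le\rho\}]$ with $\zeta=\varepsilon_\alpha(\tau^k\ell)(h_\alpha)$. By periodicity, $\zeta$ has the law of the contribution of input $(r,j-kT)$ to $\ell(\Sigma)$. Its truncation has median zero, so its second moment is at most twice its variance. Step (i), applied to the scalar sum $\ell(\Sigma)$, shows that the sum of these variances over all inputs tends to $\operatorname{Var}\ell(Y)$. Only finitely many $\ell$ will be used, so one choice of $\rho$ serves for all. This proves (10).

Call $\Theta=\overline{y_i}$ and $\Theta=\overline{y_i^{2s}}$, for integers $s\ge1$, *basic statistics*. Every averaged monomial of degree at least two is bounded in absolute value by a fixed finite sum of basic statistics of the second kind.

For the second kind, (10) with $\ell=y_i$ shows that the relevant coordinates of $a_\alpha$ are bounded and that $\max_\alpha\Theta(a_\alpha)=O(1/N)$. Since $\sum_\alpha a_\alpha(i)^2\to\operatorname{Var}Y_i$, we also have $\sum_\alpha\Theta(a_\alpha)=O(1)$.

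For the first kind, $\Theta$ is the average of $N$ translates of $\ell=N^{-1}\sum_{k=0}^{N-1}y_{i+kT}$, and $\operatorname{Var}\ell(Y)=O(N^{-\gamma})$. So (10) gives $\max_\alpha\Theta(a_\alpha)^2=O(N^{-1-\gamma})$, while $\sum_\alpha\Theta(a_\alpha)^2=O(N^{-\gamma})$.

Since $\gamma<1$, these bounds imply
$$\sum_\alpha|\Theta(a_\alpha)|^p=o(N^{-(p-1)\gamma}),\qquad p\ge2.\tag{11}$$
The only exception is the first kind with $p=2$, where $o$ must be replaced by $O$.

*(iii) Cumulants may be replaced by moments.* For every standardized $\xi$, every $d\ge2$ and every $\delta>0$,
$$|\kappa_d(\xi)-\mathbb E\xi^d|\le\delta\,\mathbb E|\xi|^d+C_{d,\delta}.\tag{12}$$
For $d\le3$ the left side is zero. For $d\ge4$ the difference is a combination of products of at least two moments, with orders $d_j\ge2$ summing to $d$. Hölder's inequality gives $\mathbb E|\xi|^{d_j}\le(\mathbb E|\xi|^d)^{(d_j-2)/(d-2)}$. Each product is thus at most $(\mathbb E|\xi|^d)^{(d-4)/(d-2)}$, and (12) follows.

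Define the positive functional $\Lambda(\Pi)=\sum_\alpha\mathbb E\,\Pi(\xi_\alpha a_\alpha)$. For even $p$, (9) and (12) with $\delta=1/2$, followed by (5) and (11), give
$$\Lambda(|\Theta|^p)\le2\langle\Theta^p\rangle+C\sum_\alpha|\Theta(a_\alpha)|^p=O(N^{-(p-1)\gamma}).$$
Cauchy–Schwarz extends the bound $O(N^{-(p-1)\gamma})$ to odd $p\ge3$.

Now let $\Pi$ be a product of $p\ge2$ averaged monomials. If its degree is two, then $\Lambda(\Pi)\to\langle\Pi\rangle$. Otherwise Hölder's inequality and the bounds on basic statistics give
$$|\langle\Pi\rangle-\Lambda(\Pi)|\le\delta\Lambda(|\Pi|)+C_{d,\delta}\sum_\alpha|\Pi(a_\alpha)|\le\big(C\delta+o(1)\big)N^{-(p-1)\gamma}.$$
Since $\delta$ is arbitrary, $\Lambda$ may replace $\langle\cdot\rangle$ in the limit (5). Multiplying $\Lambda(\bar P\bar Q^q)^2\le\Lambda(\bar P^2)\Lambda(\bar Q^{2q})$ by $N^{2q\gamma}$ and passing to the limit gives (8). ∎

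*Proof of Theorem 3.* Suppose that $F$ is imitable. The class of imitable series is closed under finite filters, under addition of periodic means, and under limits. The function $\hat h$ has finitely many zeros, and $Y$ has a spectral density $S_Y$, as shown above. Trigonometric polynomials are dense in $L^2(|\hat h|^2S_Y\,df)$, which contains $1/\hat h$. So finite filters of $F-\mathbb EF$ converge to $Y-\mathbb EY$ in mean square, and $Y$ is imitable.

The derivative of $\mathbb E(Y_i^\theta)^p$ at $\theta=0$ is $\operatorname{Cov}(Y_i^p,\omega_i)$. Take the least $p$ in (4), and set $Q=y_i^p$ and $t=k_Q$. Then $t'(0)\ne0$.

We claim that *every joint cumulant of $Y^\theta$ is an affine function of $t(\theta)$.* Given a monomial $P_0$, choose $\lambda$ so that $P=P_0-\lambda Q$ has $k_P'(0)=0$. Then $[P,P]=0$ by (5). If $k_P$ is not constant, analyticity gives a least $q\ge2$ with $k_P^{(q)}(0)\ne0$. In $[P,Q,\dots,Q]$, with $q$ copies of $Q$, only the star centered at $P$ contributes. Its value is
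$$J_{\rm star}\,k_P^{(q)}(0)\,t'(0)^q\ne0,$$
which contradicts (8). This proves the claim.

Apply the claim to $Q\cdot\tau^lQ$, divide by $c(lT)$, and let $l\to\infty$. The span of $1$ and $t$ is closed under pointwise limits, so (6) shows that $t'^2$ is affine in $t$. Differentiating, $t''$ is constant. After an affine change of $t$, either $t(\theta)=\theta$ or $t(\theta)=(\theta-x_0)^2$.

The formal moment generating series of each $Y_i^\theta$ is therefore $e^{a+bt(\theta)}$, where $a$ and $b$ are formal power series without constant term. For a standard Gaussian $\omega$ we have, coefficient by coefficient,
$$e^{a+b\theta}=\mathbb E\exp\Big(a-\tfrac12b^2+b(\omega+\theta)\Big),$$
$$e^{a+b(\theta-x_0)^2}=\mathbb E\exp\Big(a-\tfrac12\log(1+2b)+\frac{b}{1+2b}(\omega+\theta-x_0)^2\Big).$$
Gaussian smoothing is injective. Hence the conditional cumulants of $Y_i$ given $\omega_i=x$ are affine in $t(x)$. For quadratic $t$ this is (b).

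For $t(x)=x$, the conditional variance is affine and nonnegative, so it is constant. Suppose some higher conditional cumulant is not constant, and let $p\ge3$ be the least such order. Center the conditional law and scale it by $x^{-1/p}$. As $x\to+\infty$, all its moments stay bounded and its variance tends to zero. By Cauchy–Schwarz, all its moments tend to zero. But its $p$th cumulant has a nonzero limit, a contradiction. This gives (a). ∎

To see what the exceptional cases mean for volatility, we turn to simple schemes. Case (a) contains $Y_i=b_i\omega_i+\eta_i$, which is linear. Case (b) also occurs, and for multiplicative models we can say exactly when.

**Theorem 4.** *Let $Y_i=g(\omega_i)\eta_i$ in (3), with real nondegenerate $\eta_i$, and assume (4). If $F$ is imitable, then every $\eta_i$ is a centered Gaussian variable and $g^2$ agrees almost everywhere with a polynomial of degree two. For fractionally integrated noise $\omega$, these two conditions are also sufficient.*

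In particular, nonnegative rainfall multiplied by *any* nonconstant monotone runoff coefficient gives an essentially nonlinear flux. This holds for every $\beta\in(0,1)$, every seasonal cycle and every routing filter in (3).

*Proof.* The conditional cumulants are $g(x)^p\kappa_p(\eta_i)$, and by Theorem 3 they are polynomials in $x$. If $g^2$ were constant, they would all be bounded and hence constant, contradicting (4). So (b) holds, and $g^2=a+b(x-x_0)^2$ with $a\ge0$ and $b>0$. For $p\ne2$, the growth $|g|^p\asymp|x|^p$ is incompatible with (b) unless $\kappa_p(\eta_i)=0$. Thus $\eta_i$ is centered Gaussian.

For the converse we use a theorem of Eisenbaum and Kaspi [14]. If the covariance of a centered Gaussian process is the Green function of a transient symmetric Markov chain, then $((\omega_i-x_0)^2)_i$ is infinitely divisible for every $x_0$.

The Taylor coefficients of $1-(1-z)^{\beta/2}$ are nonnegative and sum to one. So $1-(1-\cos2\pi f)^{\beta/2}$ is the characteristic function of the step of a symmetric random walk. Its Green function has the integrable spectrum $(1-\cos2\pi f)^{-\beta/2}$. Up to a constant factor, it is therefore the covariance of fractionally integrated noise. Hence the process $g(\omega_i)^2$ is infinitely divisible. So is $Y$, which has the law of independent Brownian motions, with rates $\operatorname{Var}\eta_i$, evaluated at the times $g(\omega_i)^2$.

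It remains to show that an infinitely divisible series with periodic law is imitable. We use superposition, in the spirit of [9]. Let $\Psi$ be the logarithm of its characteristic functional. To each window of $N$ consecutive years attach an independent vector, supported on that window, with exponent $\Psi/N$. Add these vectors. A fixed finite set of days lies inside $N-O(1)$ windows and partly overlaps only $O(1)$ others. So the exponent of the sum tends to $\Psi$.

Each attached vector is a limit in law of finite sums $\sum_r\varepsilon_rh_r$ with independent Poisson variables $\varepsilon_r$. After this replacement and centering, the series has the form (1), with inputs that act once a year. Thus $Y$ is imitable, and so is $F$. ∎

The same superposition shows that the fourth order used in (2) is the lowest possible for the full class (1). On a window of $N$ years, any covariance is that of a Gaussian vector, and any third-cumulant tensor is a finite sum of cubes $h_r^{\otimes3}$. Attach to each window the Gaussian vector scaled by $N^{-1/2}$, together with responses $h_r$ whose inputs have third cumulant $1/N$ and arbitrarily small variance. The resulting linear series approximate all moments up to order three of any periodic series that has such moments.

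Theorem 4 also shows the limits of the two measures of [2]. Let $\omega$ be fractionally integrated noise, $\eta_i$ standard Gaussian, $s_i>0$ a nonconstant seasonal factor, and $b\neq0$. Read
$$s_i(1+b\omega_i)\eta_i\qquad\text{and}\qquad s_ie^{b\omega_i}\eta_i$$
as increment series. Both have a flat spectrum, so their stationary Gaussian counterparts have independent volatility. Both have a periodic mean volatility. Both have volatility correlations of order $l^{\beta-1}$, because $|1+b\omega|$ and $e^{b\omega}$ are each correlated with $\omega$. Yet the first series is imitable and the second is essentially nonlinear.

In summary, a seasonal peak and power-law correlations in the volatility do not by themselves exclude a linear description of river flux. A sufficiently curved relation between volatility and flux does: $I_n>1$ rules out every linear catchment with finite fourth moments and seasonality at most $K$, whatever its responses and input distributions. For Gaussian-driven long-range models satisfying (4), essential nonlinearity is the rule, with exceptions only where the state enters additively or through a shifted square.

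Theorem 1 holds at every window length, including the subannual range studied in [2], whereas Theorems 2–4 assume a power law without cutoff. We have not evaluated $I_n$ on measured records, and doing so will require an estimate of its sampling error. Nothing in the proofs is specific to rivers, so the same criteria apply to other seasonal records such as temperature and precipitation.

---

[1] Y. Ashkenazy, P. Ch. Ivanov, S. Havlin, C.-K. Peng, A. L. Goldberger, and H. E. Stanley, Phys. Rev. Lett. **86**, 1900 (2001).

[2] V. N. Livina, Y. Ashkenazy, P. Braun, R. Monetti, A. Bunde, and S. Havlin, Phys. Rev. E **67**, 042101 (2003); arXiv:cond-mat/0209586.

[3] T. Schreiber and A. Schmitz, Physica D **142**, 346 (2000).

[4] T. Kalisky, Y. Ashkenazy, and S. Havlin, Phys. Rev. E **72**, 011913 (2005); arXiv:cond-mat/0406310.

[5] P. A. Bernaola-Galván, M. Gómez-Extremera, A. R. Romance, and P. Carpena, Phys. Rev. E **96**, 032218 (2017); arXiv:1705.10995.

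[6] J. Timmer, Phys. Rev. E **58**, 5153 (1998).

[7] F. Laio, A. Porporato, L. Ridolfi, and S. Tamea, Nonlin. Processes Geophys. **11**, 463 (2004).

[8] T. Subba Rao and M. M. Gabr, J. Time Ser. Anal. **1**, 145 (1980); M. J. Hinich, *ibid.* **3**, 169 (1982); A. Berg, E. Paparoditis, and D. N. Politis, J. Stat. Plan. Inference **140**, 3841 (2010); D. Ghosh, T. McElroy, and S. Lahiri, arXiv:2410.15187.

[9] P. J. Bickel and P. Bühlmann, Proc. Natl. Acad. Sci. USA **93**, 12128 (1996); J. Theor. Probab. **10**, 445 (1997).

[10] W. Hoeffding, Ann. Math. Stat. **19**, 293 (1948). The combination $\kappa_4-\kappa_3^2$ in (2) is known to be nonnegative for standardized infinitely divisible laws; see V. K. Rohatgi and G. J. Székely, Stat. Probab. Lett. **8**, 297 (1989).

[11] F. J. Breidt, N. Crato, and P. de Lima, J. Econometrics **83**, 325 (1998).

[12] J. N. Fry and E. Gaztañaga, Astrophys. J. **413**, 447 (1993). For the diagram method see P. Breuer and P. Major, J. Multivariate Anal. **13**, 425 (1983).

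[13] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, Berlin, 1991), Propositions 2.3 and 6.8.

[14] N. Eisenbaum, Probab. Theory Relat. Fields **125**, 381 (2003); N. Eisenbaum and H. Kaspi, Ann. Probab. **34**, 728 (2006). See also M. B. Marcus and J. Rosen, *Markov Processes, Gaussian Processes, and Local Times* (Cambridge University Press, 2006), Chap. 13.
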